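\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A direct construction of the mirror coupling]{A direct construction of the mirror coupling of reflecting Brownian motions in nested domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pascu showed that the equations of the mirror coupling have a strong solution when the two reflecting Brownian motions live in smooth bounded domains $D_1,D_2\subset\R^d$, with $D_2$ convex and $\overline{D_2}\subset D_1$. His proof approximates $D_2$ by polyhedra.

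We give a short proof which constructs the solution directly in $D_2$. Each time the outer process leaves $\overline{D_2}$, the inner process can be taken, for a positive amount of time, to be its exact mirror image in the tangent hyperplane at the exit point.

As applications, we recover the Chavel--Kendall inequality for Neumann heat kernels, and we remove the smoothness hypothesis on $D_2$ from the existence theorem.
\end{abstract}

\maketitle

\section{Introduction}

In a mirror coupling, the increments of the Brownian motions driving two reflecting Brownian motions $X$ and $Y$ are symmetric with respect to the hyperplane which bisects the segment $[X_t,Y_t]$. Such couplings were developed by Burdzy and his coauthors for the study of Neumann eigenvalues and eigenfunctions (\cite{AB}, \cite{BaBu}, \cite{BK}). Their construction in a smooth domain is due to Atar and Burdzy \cite{AB}.

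Pascu \cite[Theorem 3.1]{Pascu} extended the coupling to the case when $X$ lives in a domain $D_1$ and $Y$ lives in a convex domain $D_2$ with $\overline{D_2}\subset D_1$. He used it to unify the results of Chavel \cite{Chavel} and Kendall \cite{Kendall} on the domain monotonicity of the Neumann heat kernel. The purpose of this paper is to give a simpler proof of Pascu's existence theorem.

The difficulty is that the equation of the coupling is singular on the diagonal $X=Y$, and the processes cannot stay there, since they must separate whenever $X$ leaves $\overline{D_2}$. The proof in \cite{Pascu}, the only earlier one we know of, solves the equation in an interval, then in a half-space by a skew product, and then in a convex polyhedron, one face at a time. The passage to a smooth domain uses a comparison of the couplings in two nested polyhedra, a weak convergence theorem for reflecting Brownian motions, and uniform bounds on the Neumann heat kernels of the polyhedra.

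We need none of these steps, because the solution can be written down explicitly at the moments when the processes separate. Shortly after $X$ leaves $\overline{D_2}$, say $s$ units of time later, its distance from the exit point and its distance from $D_2$ are both roughly $\sqrt s$. At this scale the boundary differs from its tangent hyperplane only by about $s$. One therefore expects the mirror image of $X$ in the tangent hyperplane to lie in $D_2$ for a while, and Lemma \ref{tangent} proves this. We take this image as the definition of $Y$. Afterwards the pair is off the diagonal, where the equation has locally Lipschitz coefficients, and it stays off the diagonal until $X$ returns to $\overline{D_2}$. The process obtained in this way is adapted by construction, and it only remains to check that it solves the equation.

Several ingredients come from earlier work. The reduction to $D_1=\R^d$, the fact that the mirror stays outside $D_2$ (for polyhedra), and a time-changed form of the identity (\ref{linear}) are in \cite[Remark 3.4, Proposition 3.10, Remark 5.5]{Pascu}. For flat boundaries, folding a Brownian path into a domain is Tanaka's formula; see \cite[Remark 3.5]{Pascu}, and \cite{DL} for Weyl chambers. Lemma \ref{start} is an elementary statement of a kind studied in depth in \cite{Burdzy} and \cite{BW}. The final verification combines the device used to prove L\'evy's downcrossing theorem (see \cite[Chapter VI]{RY}) with a bound on total variation which goes back to Tanaka \cite{Tanaka}. We prove all of these in the form needed. Apart from textbook stochastic calculus, the proof of the main theorem quotes only the well-posedness of the Skorokhod problem.

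The paper is organized as follows. Section \ref{sec2} fixes the notation and recalls the routine construction of the coupling up to the first meeting. In Section \ref{sec3} we state the theorem, reduce it to the case $D_1=\R^d$, and study the position of the mirror and the beginning of an excursion. Section \ref{sec4} completes the proof. Section \ref{sec5}, which is not needed for the proof, treats the Chavel--Kendall inequality and non-smooth convex domains.

\section{Mirror couplings of reflecting Brownian motions}\label{sec2}

Throughout, $W$ is a $d$-dimensional Brownian motion starting at $0$, with respect to a filtration $(\F_t)$ satisfying the usual conditions. We write $B(z,r)$ for an open ball and $\|\cdot\|$ for the Hilbert--Schmidt norm.

Let $D\subset\R^d$ be a bounded convex domain and let $K=\overline D$. By \cite{Tanaka}, for each continuous path $w$ with $w_0\in K$ there is a unique continuous path $A$ of locally bounded variation, with $A_0=0$, such that $Y=w+A$ stays in $K$ and
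\begin{equation}\label{normal}
(z-Y_t)\cdot dA_t\ge 0\qquad\text{for all }z\in K,
\end{equation}
in the sense of measures. The \emph{Skorokhod map} $\Gamma_D:w\mapsto Y$ is continuous and non-anticipating. If $L^Y$ is the total variation of $A$, then (\ref{normal}) says precisely that $L^Y$ increases only when $Y\in\partial D$ and that $dA=\nu_D(Y)\,dL^Y$, where $\nu_D$ is the inward unit normal. (At a corner, the inward normal of any supporting hyperplane is allowed, as usual.) If $w$ is a Brownian motion, then $Y$ is reflecting Brownian motion in $D$ and $L^Y$ is its boundary local time. For smooth domains which are not convex, the Skorokhod map is constructed in \cite{LS} and \cite{Saisho}.

Define symmetric orthogonal matrices $G(u)$, $u\in\R^d$, by
\begin{equation}\label{G}
G(u)v=v-2\,\frac{u\cdot v}{|u|^2}\,u\quad\text{if }u\ne0,\qquad G(0)=I.
\end{equation}
Let $X$ be a continuous adapted process and let $\sigma\le\tau$ be stopping times, possibly infinite. We call a continuous adapted $K$-valued process $Y$ a \emph{solution on $[\sigma,\tau]$} if on this interval
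\begin{equation}\label{eq}
dY_t=G(Y_t-X_t)\,dW_t+dA_t,
\end{equation}
where $A$ is continuous, has locally bounded variation and satisfies (\ref{normal}). Solutions on adjacent intervals which agree at the common endpoint can be concatenated.

Until $X$ and $Y$ meet, (\ref{eq}) is solved by the usual iteration (compare \cite{AB}, \cite{Tanaka}).

\begin{lemma}\label{local}
Let $\eta\in K$ be $\F_\sigma$-measurable. There is a solution $Y$ on $[\sigma,\xi]$ with $Y_\sigma=\eta$, where $\xi=\inf\{t\ge\sigma:Y_t=X_t\}$. Any solution on an interval $[\sigma,\tau]$ which starts at $\eta$ agrees with $Y$ on $[\sigma,\tau\wedge\xi]$.
\end{lemma}

\begin{proof}
Shifting time on $\{\sigma<\infty\}$, we may assume that $\sigma=0$. Consider $Y^i=\Gamma_D(\eta+\int a^i\,dW)$, $i=1,2$, for bounded progressive matrices $a^i$. By (\ref{normal}) we have $(Y^1-Y^2)\cdot(dA^1-dA^2)\le0$, so It\^o's formula and the Burkholder--Davis--Gundy inequality give
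\[
E\sup_{s\le t}|Y^1_s-Y^2_s|^2\le C\,E\int_0^t\|a^1_s-a^2_s\|^2\,ds .
\]
Picard iteration and Gronwall's lemma now give existence and uniqueness, also up to a stopping time, when $G(u)$ is replaced by the bounded Lipschitz function $\min(1,n|u|)\,G(u)$. The $n$th solution agrees with all later ones until $|Y-X|\le1/n$. These times increase to a limit $\xi$, and we obtain a unique solution on $[0,\xi)$. Since $G$ is bounded, on $\{\xi<\infty\}$ the integral $\int G(Y-X)\,dW$ extends continuously to $\xi$. Applying $\Gamma_D$ extends the solution to $[0,\xi]$, and $Y_\xi=X_\xi$.
\end{proof}

\section{Extension of the mirror coupling}\label{sec3}

The result to be proved is the following.

\begin{theorem}[Pascu \cite{Pascu}]\label{main}
Let $D_1,D_2\subset\R^d$ be bounded domains with $C^2$ boundaries (for $d=2$, piecewise $C^2$ with finitely many convex corners). Assume that $D_2$ is convex and $\overline{D_2}\subset D_1$. For all $x\in\overline{D_1}$ and $y\in\overline{D_2}$, the system
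\begin{align}
X_t&=x+W_t+\int_0^t\nu_{D_1}(X_s)\,dL^X_s,\label{s1}\\
Y_t&=y+Z_t+\int_0^t\nu_{D_2}(Y_s)\,dL^Y_s,\label{s2}\\
Z_t&=\int_0^tG(Y_s-X_s)\,dW_s\label{s3}
\end{align}
has a strong solution. That is, there is a process $Z$, adapted to the augmented filtration of $W$, such that (\ref{s3}) holds for all $t\geq 0$ with $X=\Gamma_{D_1}(x+W)$ and $Y=\Gamma_{D_2}(y+Z)$.
\end{theorem}

From now on $D=D_2$, $K=\overline{D_2}$, and $\rho(w)=\operatorname{dist}(w,K)$. We will deduce the theorem from the case in which $X$ is a free Brownian motion and the two processes start together.

\begin{proposition}\label{free}
Let $X=X_0+W$, where $X_0\in K$ is $\F_0$-measurable. There is a solution $Y$ of (\ref{eq}) on $[0,\infty)$ such that, at all times $t$,
\begin{equation}\label{sep}
|Y_t-z|\le|X_t-z|\qquad\text{for all }z\in K.
\end{equation}
\end{proposition}

When $X_t\ne Y_t$, condition (\ref{sep}) means that $K$ lies on the same side of the mirror as $Y_t$. Taking for $z$ the point of $K$ nearest to $X_t$, we see that it implies
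\begin{equation}\label{close}
|Y_t-X_t|\le2\rho(X_t).
\end{equation}
In particular $Y_t=X_t$ whenever $X_t\in K$.

\begin{remark}\label{reduction}
Proposition \ref{free} implies Theorem \ref{main}. Indeed, let $(\F_t)$ be the augmented filtration of $W$ and let $X=\Gamma_{D_1}(x+W)$. We need a solution of (\ref{eq}) on $[0,\infty)$ with $Y_0=y$. Put $\tau_0=0$. Given the solution up to $\tau_{n-1}$, Lemma \ref{local} extends it to the first meeting time $\xi_n\ge\tau_{n-1}$, and $X_{\xi_n}=Y_{\xi_n}\in K$ if $\xi_n<\infty$. Let
\[
\tau_n=\inf\{t\ge\xi_n:X_t\in\partial D_1\}.
\]
On $[\xi_n,\tau_n]$ we have $X_t=X_{\xi_n}+W_t-W_{\xi_n}$. Hence Proposition \ref{free}, applied on $\{\xi_n<\infty\}$ in the filtration $(\F_{\xi_n+t})$, extends the solution to $\tau_n$. Finally $\tau_n\to\infty$, since the continuous path $X$ travels from $K$ to $\partial D_1$ only finitely many times in a bounded time interval.

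By (\ref{close}), this solution is \emph{sticky} in the sense of \cite{Pascu}: after a meeting, the processes stay together for as long as $X$ remains in $K$.
\end{remark}

In the rest of this section and in Section \ref{sec4}, $X=X_0+W$ is as in Proposition \ref{free}.

\subsection{The position of the mirror}

\begin{lemma}\label{mirror}
Let $Y$ be the solution on $[\sigma,\xi]$ given by Lemma \ref{local}. If (\ref{sep}) holds at time $\sigma$, then it holds on $[\sigma,\xi]$, and $\xi=\inf\{t\ge\sigma:X_t\in K\}$.
\end{lemma}

\begin{proof}
Fix $z\in K$, and put $U=Y-X$ and
\[
F=|X-z|^2-|Y-z|^2=|U|^2+2(z-Y)\cdot U .
\]
For $U\ne0$, (\ref{G}) gives $(X-z)-G(U)(Y-z)=-FU/|U|^2$. In It\^o's formula for $F$ the second order terms cancel, because $G(U)$ is orthogonal. So on $[\sigma,\xi)$,
\begin{equation}\label{linear}
dF=F\,dN+2(z-Y)\cdot dA,\qquad\text{where } N_t=-2\int_\sigma^t\frac{U_s\cdot dW_s}{|U_s|^2}.
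\end{equation}
With $\mathcal E=\exp(N-\frac12\langle N\rangle)$ we get $d(F/\mathcal E)=2\mathcal E^{-1}(z-Y)\cdot dA\ge0$, so $F$ stays nonnegative. Using a countable dense set of points $z$ and continuity, we obtain (\ref{sep}) on $[\sigma,\xi]$. By (\ref{close}), and since $Y_t\in K$, on this interval $Y_t=X_t$ if and only if $X_t\in K$.
\end{proof}

\subsection{The beginning of an excursion}

An \emph{excursion interval} is a connected component $(g,h)$ of the open set $\{t:X_t\notin K\}$; we allow $h=\infty$. Note that $X_g\in\partial D$.

\begin{lemma}\label{start}
Almost surely, every excursion interval $(g,h)$ satisfies $g>0$ and
\[
|X_t-X_g|^2=o\big(\rho(X_t)\big)\qquad\text{as }t\downarrow g .
\]
\end{lemma}

\begin{proof}
By convexity, there is $c>0$ such that $K\cap B(z,\delta)$ contains a ball of radius $c\delta$ whenever $z\in K$ and $0<\delta\le1$. By scaling, this has two consequences. First, a Brownian motion started in $K$ lies in $K$ at time $\delta^2$ with probability bounded below. By Blumenthal's law it visits $K$ at arbitrarily small positive times, so $g>0$. Second, there is $\theta<1$, independent of $z$ and $\delta$, such that a Brownian motion started in $\overline{B(z,\delta)}$ leaves $B(z,2\delta)$ before hitting $K$ with probability at most $\theta$.

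Let $V$ be a Brownian motion started outside $K$ and let $T$ be its hitting time of $K$. Let $T_n=\inf\{t:\rho(V_t)\le8^{-n}\}$, and let $z_n$ be the point of $K$ nearest to $V_{T_n}$. Apply the strong Markov property $n$ times, doubling the radius each time. The probability that $T_n<\infty$ and $V$ leaves $B(z_n,4^{-n})$ during $[T_n,T)$ is then at most $\theta^n$. By the Borel--Cantelli lemma, this happens for only finitely many $n$. If $T<\infty$ and $t<T$ is close to $T$, choose $n$ with $8^{-n-1}<\rho(V_t)\le8^{-n}$. Then $n$ is large and $t\ge T_n$, so
\[
|V_t-V_T|^2\le4\cdot16^{-n}\le32\cdot2^{-n}\rho(V_t).
\]
Thus $|V_t-V_T|^2=o(\rho(V_t))$ as $t\uparrow T$, almost surely on $\{T<\infty\}$.

Now we reverse time. Fix rationals $0<s<q$. Brownian motion is reversible with respect to Lebesgue measure, and $X_s$ has a density. So the law of $(X_{q-t})_{0\le t\le q-s}$ is absolutely continuous with respect to that of Brownian motion with Lebesgue initial measure, and the reversed path almost surely has the property just proved. For each excursion interval there are rationals with $0<s<g<q<h$. The corresponding reversed path starts outside $K$ and first hits $K$ at time $q-g$, and the lemma follows.
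\end{proof}

If $K$ has a unique supporting hyperplane at $p\in\partial D$, let $S_p$ denote the symmetry with respect to it: $S_pw=p+G(\nu_D(p))(w-p)$.

\begin{lemma}\label{tangent}
Almost surely, for every excursion interval $(g,h)$, the symmetry $S_{X_g}$ is defined and $S_{X_g}X_t\in D$ for all $t>g$ close enough to $g$.
\end{lemma}

\begin{proof}
Planar Brownian motion does not hit a given point at a positive time. Since $g>0$, the point $p=X_g$ is therefore not a corner, and $\partial D$ is $C^2$ near $p$. So $D$ contains a ball $B(p+R\nu,R)$, where $\nu=\nu_D(p)$. For $t\in(g,h)$ put $v=X_t-p$. As the ball lies in $K$, we have $|v-R\nu|\ge R+\rho(X_t)$. By the parallelogram law,
\begin{align*}
|S_pX_t-(p+R\nu)|^2=|v+R\nu|^2&=2|v|^2+2R^2-|v-R\nu|^2\\
&\le R^2+2|v|^2-2R\rho(X_t).
\end{align*}
By Lemma \ref{start}, this is less than $R^2$ for $t$ close to $g$, and then $S_pX_t$ lies in the ball.
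\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec4}

By Remark \ref{reduction}, we only have to prove Proposition \ref{free}.

\subsection*{Step 1. Definition of $Y$}
The left endpoints of the excursion intervals are not stopping times, so we start Lemma \ref{local} from rational times. For rational $q>0$ let
\[
g_q=\max\{t\le q:X_t\in K\},\qquad h_q=\inf\{t\ge q:X_t\in K\}.
\]
Let $E_q\in\F_q$ be the event that $X_q\notin K$, that $S^q:=S_{X_{g_q}}$ is defined, and that $S^qX_t\in K$ for all $t\in[g_q,q]$. On $E_q$, let $Y^q$ be the solution of Lemma \ref{local} started at time $q$ from $S^qX_q$. Its initial mirror is a supporting hyperplane of $K$, so (\ref{sep}) holds at time $q$. By Lemma \ref{mirror}, $Y^q$ is defined on $[q,h_q]$ and satisfies (\ref{sep}) there.

These solutions are consistent. For $t\in[q,h_q)$, as long as $S^qX_t$ stays in $K$, the vector $S^qX_t-X_t$ is nonzero and normal to the hyperplane of $S^q$. Hence $S^qX$ solves (\ref{eq}) with $A=0$, and by uniqueness it equals $Y^q$ during this time. Now let $q<r$ lie in the same excursion interval, and suppose that $E_q$ and $E_r$ occur. Then $S^q=S^r$ and $S^qX$ stays in $K$ on $[q,r]$, so $Y^q_r=S^rX_r=Y^r_r$. By uniqueness again, $Y^q=Y^r$ on $[r,h_r]$.

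By Lemma \ref{tangent}, for each excursion interval $(g,h)$ the event $E_q$ occurs for all rational $q>g$ close to $g$. So, outside a null set, the formula
\begin{equation}\label{def}
Y_t=\begin{cases}
X_t,&\text{if }X_t\in K,\\
Y^q_t,&\text{if $E_q$ occurs and }q\le t<h_q,
\end{cases}
\end{equation}
defines $Y_t\in K$ for all $t\ge0$. The process $Y$ is adapted, since only rationals $q\le t$ enter in $Y_t$. It satisfies (\ref{sep}), and hence (\ref{close}). It is continuous on the excursion intervals by construction, and at all other times by (\ref{close}).

\subsection*{Step 2. $Y$ is a solution}
Put
\[
U=Y-X,\qquad M_t=\int_0^t\big(G(U_s)-I\big)\,dW_s,\qquad A=U-M .
\]
Then $A$ is continuous and (\ref{eq}) holds. We must show that $A$ has locally bounded variation and satisfies (\ref{normal}). By Step 1, this is true on each interval $[q,h_q]$ for which $E_q$ occurs.

For $\eps>0$, define stopping times by $\beta_0=0$ and
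\[
\alpha_k=\inf\{t\ge\beta_{k-1}:\rho(X_t)=\eps\},\qquad
\beta_k=\inf\{t\ge\alpha_k:X_t\in K\}.
\]
They tend to infinity because $X$ is continuous. Let $J=\bigcup_{k\ge1}[\alpha_k,\beta_k)$ and
\[
A^\eps_t=1_J(t)\,U_t-\int_0^t1_J(s)\,dM_s .
\]
Outside $J$ we have $\rho(X)<\eps$, so $|U-1_JU|\le2\eps$ by (\ref{close}). Also $\|G(U)-I\|\le2$, and $G(U)=G(0)=I$ when $\rho(X)=0$. Doob's inequality and dominated convergence give
\[
E\sup_{s\le t}\Big|M_s-\int_0^s1_J\,dM\Big|^2\le16\,E\int_0^t1_{\{0<\rho(X_s)<\eps\}}\,ds\longrightarrow0\qquad(\eps\to0).
\]
Hence, along some sequence $\eps\to0$, almost surely $A^\eps\to A$ uniformly on bounded intervals. The rest of the argument is pathwise, along this sequence.

The path $A^\eps$ is constant on $[\beta_{k-1},\alpha_k)$ and jumps by $U_{\alpha_k}$ at $\alpha_k$. Since $U_{\beta_k}=0$, it has the same increments as $A$ on $[\alpha_k,\beta_k]$, which is contained in one of the intervals $[q,h_q]$ above. At a jump, (\ref{sep}) and (\ref{close}) give $(z-Y)\cdot U\ge-\frac12|U|^2\ge-\eps|U|$ for $z\in K$. So $A^\eps$ has locally bounded variation and, writing $dA^\eps_u=e_u\,|dA^\eps_u|$ with $|e_u|=1$, for $|dA^\eps|$-almost every $u$ we have
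\begin{equation}\label{almost}
(z-Y_u)\cdot e_u\ge-\eps\qquad\text{for all }z\in K.
\end{equation}

Fix a closed ball in $K$, with center $z_0$ and radius $3a>0$, and an interval $[s,t]$ on which $|Y_u-Y_s|\le a$. For $\eps\le a$, the choice $z=z_0-3ae_u$ in (\ref{almost}) yields $(z_0-Y_s)\cdot e_u\ge a$ on this interval. Integrating,
\[
a\int_{(s,t]}|dA^\eps|\le(z_0-Y_s)\cdot(A^\eps_t-A^\eps_s),
\]
and the right side converges as $\eps\to0$. Every bounded time interval is covered by finitely many such intervals, so the variations of the paths $A^\eps$ on it are uniformly bounded. It follows that $A$ has locally bounded variation. It also follows, by uniform approximation of $Y$ with step functions, that for all $s<t$ and $z\in K$,
\[
\int_s^t(z-Y)\cdot dA=\lim_{\eps\to0}\int_{(s,t]}(z-Y)\cdot dA^\eps\ge-\lim_{\eps\to0}\ \eps\int_{(s,t]}|dA^\eps|=0 .
\]
This is (\ref{normal}). Proposition \ref{free} and Theorem \ref{main} are proved. \qed

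\section{Extensions and applications}\label{sec5}

Let $p_D$ denote the Neumann heat kernel of $D$, that is, the transition density of reflecting Brownian motion in $D$. Chavel \cite{Chavel} conjectured that $p_D$ decreases when the convex domain $D$ grows. This is false in general \cite{BassBurdzy}. The positive results of \cite{Chavel} and \cite{Kendall} were combined in \cite[Theorem 5.3]{Pascu} as follows. We follow the argument given there, using (\ref{linear}) for the comparison of distances.

\begin{theorem}
Let $D_1,D_2$ be smooth bounded domains with $D_2$ convex, and let $x,y\in D_2$. If $D_2\subset B\subset D_1$ for a ball $B$ with center $x$ or $y$, then $p_{D_1}(t,x,y)\le p_{D_2}(t,x,y)$ for all $t>0$.
\end{theorem}

\begin{proof}
The kernels are symmetric, so we may take $B=B(y,R)$. Assume first that $\overline{D_2}\subset D_1$. Start the coupling of Remark \ref{reduction} with both processes at $x$. By L\'evy's characterization $Z$ is a Brownian motion, so $Y$ is a reflecting Brownian motion in $D_2$.

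Put $F=|X-y|^2-|Y-y|^2$. On $[\xi_n,\tau_n]$ we have $F\ge0$ by (\ref{sep}). On $[\tau_n,\xi_{n+1})$, the identity (\ref{linear}) holds with $z=y$ and with the additional term $2(X-y)\cdot\nu_{D_1}(X)\,dL^X$. This term vanishes when $F<0$, because then $|X-y|<R$ and so $X\in D_1$. Thus $F/\mathcal E$ starts from a nonnegative value and is nondecreasing on any interval where it is negative. Hence it is never negative.

We conclude that $P(|X_t-y|<\eps)\le P(|Y_t-y|<\eps)$ for all $\eps>0$. Dividing by the volume of $B(y,\eps)$ and letting $\eps\to0$ gives the inequality.

In general, apply this to $y+\lambda(D_1-y)$ with $\lambda>1$, a domain which contains $\overline{D_2}$. Its kernel at $(t,x,y)$ equals $\lambda^{-d}p_{D_1}(\lambda^{-2}t,\,y+\lambda^{-1}(x-y),\,y)$, and we let $\lambda\downarrow1$.
\end{proof}

Our construction uses very little of the regularity of $\partial D_2$. With two further classical results, the hypothesis can be dropped.

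\begin{theorem}
Theorem \ref{main} holds for every bounded convex domain $D_2$ with $\overline{D_2}\subset D_1$, where (\ref{s2}) is understood as $Y=\Gamma_{D_2}(y+Z)$.
\end{theorem}

\begin{proof}
We may assume that $d\ge2$. Let $\Sigma$ be the set of points of $\partial D_2$ which do not lie on the boundary of a ball contained in $D_2$. At boundary points outside $\Sigma$ the supporting hyperplane is unique. The smoothness of $D_2$ was used only in Lemma \ref{tangent}, to ensure that $X_g\notin\Sigma$ for all excursion intervals.

By a theorem of McMullen \cite{McMullen}, for any convex body the set $\Sigma$ has zero surface measure. By a theorem of Dahlberg \cite{Dahlberg}, in a bounded Lipschitz domain a boundary set of zero surface measure has zero harmonic measure. Apply this in $B(0,r)\setminus K$ and let $r\to\infty$. It follows that a Brownian motion started outside $K$ almost surely does not first hit $K$ at a point of $\Sigma$. The time reversal in the proof of Lemma \ref{start} then shows that, almost surely, $X_g\notin\Sigma$ for every excursion interval.
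\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} R. Atar and K. Burdzy, \emph{On Neumann eigenfunctions in lip domains}, J. Amer. Math. Soc. \textbf{17} (2004), 243--265.

\bibitem{BaBu} R. Ba\~nuelos and K. Burdzy, \emph{On the ``hot spots'' conjecture of J. Rauch}, J. Funct. Anal. \textbf{164} (1999), 1--33.

\bibitem{BassBurdzy} R. F. Bass and K. Burdzy, \emph{On domain monotonicity of the Neumann heat kernel}, J. Funct. Anal. \textbf{116} (1993), 215--224.

\bibitem{Burdzy} K. Burdzy, \emph{Brownian excursions from hyperplanes and smooth surfaces}, Trans. Amer. Math. Soc. \textbf{295} (1986), 35--57.

\bibitem{BK} K. Burdzy and W. S. Kendall, \emph{Efficient Markovian couplings: examples and counterexamples}, Ann. Appl. Probab. \textbf{10} (2000), 362--409.

\bibitem{BW} K. Burdzy and R. J. Williams, \emph{On Brownian excursions in Lipschitz domains. Part I. Local path properties}, Trans. Amer. Math. Soc. \textbf{298} (1986), 289--306.

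\bibitem{Chavel} I. Chavel, \emph{Heat diffusion in insulated convex domains}, J. London Math. Soc. (2) \textbf{34} (1986), 473--478.

\bibitem{Dahlberg} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. \textbf{65} (1977), 275--288.

\bibitem{DL} N. Demni and D. L\'epingle, \emph{Brownian motion, reflection groups and Tanaka formula}, arXiv:1101.0522.

\bibitem{Kendall} W. S. Kendall, \emph{Coupled Brownian motions and partial domain monotonicity for the Neumann heat kernel}, J. Funct. Anal. \textbf{86} (1989), 226--236.

\bibitem{LS} P.-L. Lions and A.-S. Sznitman, \emph{Stochastic differential equations with reflecting boundary conditions}, Comm. Pure Appl. Math. \textbf{37} (1984), 511--537.

\bibitem{McMullen} P. McMullen, \emph{On the inner parallel body of a convex body}, Israel J. Math. \textbf{19} (1974), 217--219.

\bibitem{Pascu} M. N. Pascu, \emph{Mirror coupling of reflecting Brownian motion and an application to Chavel's conjecture}, Electron. J. Probab. \textbf{16} (2011), 504--530. Our references are to the preprint arXiv:1004.2398.

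\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, Berlin, 1999.

\bibitem{Saisho} Y. Saisho, \emph{Stochastic differential equations for multi-dimensional domain with reflecting boundary}, Probab. Theory Related Fields \textbf{74} (1987), 455--477.

\bibitem{Tanaka} H. Tanaka, \emph{Stochastic differential equations with reflecting boundary condition in convex regions}, Hiroshima Math. J. \textbf{9} (1979), 163--177.

\end{thebibliography}

\end{document}
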